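# Two-Unicast Wireless Networks: A Short Proof of the Degrees-of-Freedom Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shomorony and Avestimehr showed that a layered two-unicast Gaussian network with random gains has 1, 3/2 or 2 sum degrees-of-freedom. They also showed that its degrees-of-freedom region is one of five polygons, and gave graph conditions for each case. We give a short, self-contained proof of both theorems. Noise is handled once for converses and once for achievability. After that, one proposition covers all networks with two degrees-of-freedom, and one entropy inequality covers all networks with 3/2. The proof uses no Diophantine approximation, no wireline classification theorem, and no previous result on the $2\times2\times2$ interference channel. It applies whenever the gains within each hop are algebraically independent.

## I. Introduction

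Few multi-hop networks with more than one flow are understood, even at high signal-to-noise ratio. Layered networks with two source-destination pairs are an exception. Gou, Jafar, Jeon and Chung [3] proved that the fully connected $2\times2\times2$ network has two degrees-of-freedom. Shomorony and Avestimehr [1] then settled every connectivity pattern. Independently, Wang, Kamath and Tse [5] found the same five regions in a linear deterministic model.

The proof in [1] is a long case analysis. For two degrees-of-freedom it treats six condensed networks, and it imports both [3] and the classification of wireline networks into disjoint paths, butterflies and grails [4]. The bound 3/2 takes three chains of information inequalities, supported by eighteen connectivity properties. The full region needs two further real interference alignment schemes. The later exposition in [2, Secs. 3.3–3.6] has the same main divisions and runs to about forty pages. Its full text was not available to us, so our detailed comparisons are with [1].

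In this paper we prove the same theorems, with the same graph conditions, from Menger's theorem and textbook information theory.

Several ingredients come from earlier work.

- Key nodes, two-mode schemes and the division of the 3/2 case into two classes are from [1].
- Resetting a node is an idea of Wang and Shroff [6]. The use of the earliest cut node of a destination, and of a bottleneck in a modified graph, appears in [5].
- Making one hop imitate other gains is the idea of aligned network diagonalization [7], which builds on [8], [9].
- Stotz and Bölcskei [10] replaced Diophantine conditions by algebraic ones for single-hop channels, using a theorem of Hochman. Here a union bound plays that role.
- The quantization in our converse follows the deterministic approximations of [11], [12].

**Paper outline and main contributions.** Section II states the theorems and Section III describes the argument. Section IV turns converse proofs into statements about which signals determine which others. Section V shows that a noiseless linear scheme, with gains that we choose ourselves, suffices for achievability. It then handles all networks with two degrees-of-freedom. Section VI treats the remaining networks, and Section VII assembles the regions. The two lemmas that involve noise are proved in the Appendix.

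## II. Definitions and Main Results

The model is that of [1]. The graph $G=(V,E)$ has layers $V_1=\{s_1,s_2\},V_2,\dots,V_r=\{d_1,d_2\}$. Every edge goes from one layer to the next, and the edges between two consecutive layers form a *hop*. With $\mathcal I(v)$ the set of parents of $v$, node $v$ receives
$$Y_v[m]=\sum_{u\in\mathcal I(v)}h_{uv}X_u[m]+N_v[m].$$
The noises are independent standard Gaussians. The real gains $h_{uv}$ are fixed and known everywhere. Relays are causal and may be randomized, and every node has average power at most $P$.

Source $s_i$ sends a message $W_i$ to $d_i$ at rate $R_i$, and $\mathcal C(P)$ is the capacity region. For $w\in\mathbb R_+^2$ put
$$f(w)=\lim_{P\to\infty}\ \sup_{(R_1,R_2)\in\mathcal C(P)}\frac{w_1R_1+w_2R_2}{\frac12\log P}.$$
The *sum degrees-of-freedom* is $D_\Sigma=f(1,1)$. The *degrees-of-freedom region* is
$$\mathcal D=\{D\in\mathbb R_+^2: w\cdot D\le f(w)\text{ for all }w\in\mathbb R_+^2\}.$$

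We write $\bar i=3-i$, and $u\leadsto v$ if there is a path from $u$ to $v$. The segment of a path $Q$ from $u$ to $v$ is $Q[u,v]$. A node *cuts* one set from another if it lies on every path between them, possibly as an endpoint. A *subnetwork* is an induced subgraph $G[S]$ that contains the four terminals. It *connects both users* if $s_1\leadsto d_1$ and $s_2\leadsto d_2$ in it. As in [1], we assume that $G$ connects both users.

The letters $P_i,Q_i,Z_i$ always denote $s_i$–$d_i$ paths. A *disjoint pair* is a pair $(P_1,P_2)$ with no common node.

**Definition 1.** For a disjoint pair and a set $S\supseteq P_1\cup P_2$, let $n_i(S)$ count the nodes that are reachable from $s_{\bar i}$ in $G[S\setminus P_i]$ and have an edge into $P_i$. The pair is *$i$-manageable* if $n_i(S)\ne1$ for some $S$. It is *manageable* if a single $S$ has both $n_1(S)\neq1$ and $n_2(S)\ne1$.

**Definition 2.** Gains are *generic* if, in each hop, they are algebraically independent over $\mathbb Q$. Relations between different hops are allowed.

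Independent gains with continuous distributions are generic with probability 1. Indeed, there are countably many nonzero rational polynomials, and each vanishes with probability 0. The following statements therefore contain Theorems 1 and 2 of [1].

**Theorem 1.** *For generic gains:*

- *(A) $D_\Sigma=1$ if, for some $i$, one node cuts $d_i$ from both sources and cuts $s_{\bar i}$ from both destinations.*
- *(A′) $D_\Sigma=1$ if, for some $i$ and some edge $(a,b)$, node $b$ cuts $d_i$ from both sources and node $a$ cuts $s_{\bar i}$ from both destinations.*
- *(B) $D_\Sigma=2$ if there is a manageable disjoint pair.*
- *(B′) $D_\Sigma=2$ if some subnetwork has no disjoint pair and is not in case (A).*
- *(C) $D_\Sigma=3/2$ otherwise.*

**Theorem 2.** *For generic gains, one of the following cases holds, and $\mathcal D$ is the subset of $\mathbb R^2_+$ shown.*

| Case | Condition | Region |
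|---|---|---|
| I | (A) or (A′) | $D_1+D_2\le1$ |
| II | (B) or (B′) | $D_1\le1,\ D_2\le1$ |
| III | (C), and some disjoint pair is both 1-manageable and 2-manageable | $D_1\le1,\ D_2\le1,\ D_1+D_2\le\frac32$ |
| IV | (C), not III, and there are a 1-manageable disjoint pair $(Q_1,P_2)$ and a 2-manageable disjoint pair $(Z_1,P_2)$ | $D_1\le1,\ D_1+2D_2\le2$ |
| V | As IV, with the users exchanged | $D_2\le1,\ 2D_1+D_2\le2$ |

An edge is an *$s$–$d$ bridge* if $s\leadsto d$ and every $s$–$d$ path uses it. Because the graph is layered, $n_i(S)$ counts the edges by which $s_{\bar i}$–$d_i$ paths in $G[S]$ first enter $P_i$. Such a path can always stay on $P_i$ after entering it. We will use three elementary facts.

- **(M1)** The number $n_i(S)$ is nondecreasing in $S$. It is 0 exactly when $s_{\bar i}\not\leadsto d_i$ in $G[S]$. It is 1 exactly when $G[S]$ has an $s_{\bar i}$–$d_i$ bridge that enters $P_i$ from outside.
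- **(M2)** A disjoint pair fails to be $i$-manageable exactly when $G$ has an $s_{\bar i}$–$d_i$ bridge from $P_{\bar i}$ to $P_i$. This is (M1) applied to $S=P_1\cup P_2$ and to $S=V$.
- **(M3)** If $P_1$ and $P_2$ meet, their union contains both an $s_1$–$d_2$ path and an $s_2$–$d_1$ path. So if $G[P_1\cup P_2]$ lacks one of these two kinds of path, the pair is disjoint. If it lacks both, case (B) holds.

## III. Proof overview

For converses, a genie reveals enough to make the network deterministic, at a rate cost that does not grow with $P$. For achievability, we show that the true network can imitate a noiseless network with any generic gains, and that these gains may change from slot to slot.

In cases (B) and (B′), each destination that suffers interference has a *key node* where all of it can be cancelled. Cancelling at a key node amounts to replacing its incoming edges by one edge from the desired source. The new graph again has independent gains, so the step can be repeated. Two keys in the same layer need a short calculation, which includes the $2\times2\times2$ network.

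In case (C) we find a bridge $(u,c)$ such that $G-u$ is in case (A′). Any sum rate beyond one degree-of-freedom must then be carried by $u$. But what $u$ sends also occupies part of the single dimension available at $c$. Submodularity turns this conflict into the remaining outer bounds.

## IV. Networks with only one degree-of-freedom

Fix $P\ge1$ and an achievable rate pair. By Fano's inequality, there is a code of some length $n$ whose message estimates satisfy $H(W_i\mid\hat W_i)\le n$. Put $\lambda=\frac n2\log P$. Constants in $O(n)$ depend only on the graph and the gains.

**Lemma 1.** *There are a random variable $J$ and discrete random variables $\bar X_v,\bar Y_v$ of finite entropy with the following properties. Write $H_J(\cdot)=H(\cdot\mid J)$.*

*(a) $H_J(W_1,W_2)\ge n(R_1+R_2)-O(n)$ and $H_J(\bar Y_v)\le\lambda+O(n)$.*

*(b) Given $J$, the message $W_i$ determines $\bar X_{s_i}$, the signal $\bar Y_v$ determines $\bar X_v$ at every relay, and $\bar Y_{d_i}$ determines $\hat W_i$.*

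*(c) Given $J$, any one of the variables $\bar Y_v$ and $\bar X_u$, $u\in\mathcal I(v)$, is determined by the others.*

The proof is in Appendix A. Write $U\vdash U'$ if $H_J(U'\mid U)=O(n)$. This relation is transitive, and $\bar Y_{d_i}\vdash W_i$. In particular,
$$nR_i\le\lambda+O(n).\tag{1}$$
Induction on the layers gives the *cut rule*: if every path from a source to $v\notin C$ meets the set $C$, then $\bar X_C$ determines the signals of $v$, given $J$.

**Lemma 2.** *Let $C$ be a set of relays. If $G-C$ connects both users and is in case (A) or (A′), then*
$$n(R_1+R_2)\le\lambda+H_J(\bar X_C)+O(n).$$

*Proof.* We may take $i=1$. In $G-C$, a node $b$ cuts $d_1$ from the sources, and a node $a\in\{b\}\cup\mathcal I(b)$ cuts $s_2$ from the destinations. If $a=b$, this node is a relay, since it lies on paths of both users.

Start from $(\bar Y_b,\bar X_C)$. The cut rule gives $\bar Y_{d_1}$, and hence $W_1$ and $\bar X_{s_1}$.

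Next we obtain $\bar X_a$. If $a=b$, use (b). Otherwise, no parent of $b$ other than $a$ is reachable from $s_2$ in $G-C$, because $b\leadsto d_1$ there. The signals of those parents are therefore known, and (c) gives $\bar X_a$.

Finally, every path from a source to $d_2$ meets $C\cup\{s_1,a\}$, so we obtain $W_2$. Thus $(\bar Y_b,\bar X_C)\vdash(W_1,W_2)$, and (a) finishes the proof. ∎

Taking $C=\emptyset$ gives $D_1+D_2\le1$ in cases (A) and (A′).

## V. Networks with two degrees-of-freedom

### A. Linear schemes

A *$t$-slot linear scheme* operates on $G$ without noise. In each slot it uses generic gains of our own choice, which need not be related to the true gains. Source $s_i$ maps $k_i$ real symbols linearly to $t$ transmitted signals. Each relay applies an arbitrary $t\times t$ matrix to its received signals. Destination $d_i$ must recover the symbols of $s_i$ linearly.

**Lemma 3.** *If the true gains are generic and such a scheme exists, then $(k_1/t,k_2/t)$ degrees-of-freedom are achievable in the Gaussian network.*

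The proof is in Appendix B.

In an acyclic graph with gains, let $T(u,v)$ be the sum, over all $u$–$v$ paths, of the product of the gains on the path. This is the effective gain when every relay forwards what it receives. The *cross ratio* of a $2\times2$ matrix $M$ is $M_{11}M_{22}/(M_{12}M_{21})$.

**Lemma 4.** *Suppose all the gains are algebraically independent. Then $T(u,v)\ne0$ exactly when $u\leadsto v$. If there are disjoint paths from $u$ to $v$ and from $u'$ to $v'$, the transfer matrix from $(u,u')$ to $(v,v')$ is invertible. If its entries are also nonzero, its cross ratio is a nonconstant rational function of the gains, and so is transcendental.*

*Proof.* Distinct paths give distinct monomials, which proves the first claim. For the others, substitute 1 for the gains on the two disjoint paths and 0 elsewhere. The polynomials $T(u,v)T(u',v')$ and $T(u,v')T(u',v)$ take the values 1 and 0. So the first is not a constant multiple of the second. ∎

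### B. Cancelling interference at key nodes

**Definition 3.** A node $b$ that is not a source is an *$i$-key* if

- (K1) $b$ cuts $d_i$ from $s_{\bar i}$;
- (K2) no other node cuts $b$ from both sources;
- (K3) at least two parents of $b$ are reachable from $s_{\bar i}$.

Menger's theorem says that the largest number of disjoint paths from one node set to another equals the least number of nodes that meet all such paths. So (K2) gives disjoint paths from the two sources to two parents of $b$.

**Proposition 1.** *Let $P_1,P_2$ be paths, not necessarily disjoint. Suppose that, for each $i$, either $s_{\bar i}\not\leadsto d_i$ or there is an $i$-key $b_i\in P_i\setminus P_{\bar i}$. Then $(1,1)$ is achievable.*

*Proof.* We construct a one-slot scheme. Delete the nodes that no source reaches, and choose all gains algebraically independent. Relays forward unless stated otherwise. Let $F_v=(\alpha_v,\beta_v)$ be the coefficients of the two source symbols in the signal received at $v$. By Lemma 4, the vectors $F_u$ of the parents of a key span $\mathbb R^2$.

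*1) No two keys share a layer.* If neither user needs a key, forwarding works. Otherwise we may assume that $b_1$ is the earliest key. Let $K$ be the field generated by the gains of all earlier hops and by the gains $p_u$ of the edges $(u,b_1)$.

Consider the hyperplane $\sum_u\omega_up_u\beta_u=0$ in $K^{\mathcal I(b_1)}$. By (K3), it lies in no coordinate hyperplane. By (K2), it does not lie in $\sum_u\omega_up_u\alpha_u=0$. As $K$ is infinite, there are nonzero $\omega_u\in K$ with
$$\sum_u\omega_up_uF_u=(1,0).$$
Take $\theta$ transcendental over all the gains, and let each parent $u$ of $b_1$ scale its signal by $\theta\omega_u$.

The result is the same as plain forwarding in a new graph $G'$. In $G'$, the edges into $b_1$ are replaced by one edge $(s_1,b_1)$ of gain $\theta$. The gains of the other edges leaving each parent $u$ are multiplied by $\theta\omega_u$. These rescaled edges were not used to define $K$, so **the gains of $G'$ are again algebraically independent**. We call this operation a *reset* at $b_1$.

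Suppose there is a later key $b_2$. A path in $G$ from a source through $b_1$ can be shortened to a path in $G'$ that starts with the new edge. Hence (K3) still holds at $b_2$.

So does (K2). A node $z\ne b_2$ that cuts $b_2$ from the sources in $G'$ must lie on $P_2$, and so $z\ne s_1$. Some path from a source to $b_2$ in $G$ avoids $z$, and it still does after shortening, a contradiction. We can therefore reset at $b_2$ as well, which creates an edge $(s_2,b_2)$.

In the final graph, $s_i\leadsto d_i$, because $P_i$ avoids $b_{\bar i}$. An $s_{\bar i}$–$d_i$ path in this graph would avoid $b_i$. Replacing its initial new edge, if any, by a segment of $P_{\bar i}$ would give an $s_{\bar i}$–$d_i$ path in $G$ that avoids $b_i$. This contradicts (K1), or the assumption $s_{\bar i}\not\leadsto d_i$ if user $i$ has no key. By Lemma 4, the end-to-end matrix is diagonal and invertible.

*2) The two keys share a layer.* Let $u$ range over the preceding layer. Let $p_u,q_u$ be the gains from $u$ to $b_1,b_2$, with value 0 for a missing edge. Let $K$ be the field generated by the gains of earlier hops.

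It suffices to arrange $F_{b_1}=(*,0)$ and $F_{b_2}=(0,*)$, with nonzero stars, without using the later gains. Indeed, by (K1), no other node of the key layer that reaches $d_i$ hears $s_{\bar i}$. The desired coefficient at $d_i$ is then a nonzero polynomial in the later gains.

So we want scaling factors $(\omega_u)$ orthogonal to the vectors $(p_u\beta_u)$ and $(q_u\alpha_u)$, but not to $(p_u\alpha_u)$ or $(q_u\beta_u)$. They exist, over the field generated by the gains so far, unless one of the last two vectors is in the span of the first two. By symmetry, suppose that
$$p_u(\alpha_u-\kappa\beta_u)=\mu\,q_u\alpha_u\qquad\text{for all }u.\tag{2}$$

By (K2) at $b_1$, we have $\mu\ne0$. By (K3) at $b_2$, the right side of (2) is nonzero at two nodes $v,v'$. Both are therefore parents of both keys, and
$$\frac{1-\kappa\beta_v/\alpha_v}{1-\kappa\beta_{v'}/\alpha_{v'}}=\frac{q_vp_{v'}}{p_vq_{v'}}\notin K.$$
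Thus $\kappa\notin K$. Solving for $\kappa$ and then for $\mu$ shows that both lie in $K'=K(p_v,q_v,p_{v'},q_{v'})$.

A third parent $w$ of $b_1$ would have $\alpha_w-\kappa\beta_w\ne0$, since $F_w\in K^2$ is nonzero. Then (2) would give $p_w\in K'(q_w)$, contrary to independence. So $v,v'$ are the only parents of $b_1$. By (K2), (K3) and Lemma 4, the matrix $F$ with rows $F_v,F_{v'}$ is invertible, has nonzero entries, and has a transcendental cross ratio.

We now use our freedom to choose the gains. Put $\Theta=\operatorname{diag}(p_v,q_v)$ and $\Theta'=\operatorname{diag}(p_{v'},q_{v'})$. Replace the gain matrix from $(v,v')$ to $(b_1,b_2)$ by
$$M=\Theta F^{-1}\Theta'.$$
Any three entries of $M$ are algebraically independent over $K$. Its cross ratio equals that of $F$, which is a transcendental element of $K$. Hence the four entries are algebraically independent over $\mathbb Q$. They lie in $K'$, so the whole hop is still generic.

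Let $v,v'$ scale by $\Theta'^{-1}$, and silence the rest of their layer. The transfer matrix to $(b_1,b_2)$ is then $\Theta$, as required. ∎

### C. Cases (B) and (B′)

In case (B), work in a subnetwork $G[S]$ with $n_1(S)\ne1$ and $n_2(S)\ne1$. If $n_i(S)=0$, user $i$ needs no key. Otherwise let $b_i$ be the first node of $P_i$ that cuts $d_i$ from $s_{\bar i}$.

A node violating (K2) would be an earlier such node. If (K3) failed, some edge $(z,b_i)$ would be an $s_{\bar i}$–$d_i$ bridge. The choice of $b_i$ would force $z\notin P_i$, and (M1) would give $n_i(S)=1$. So $b_i$ is an $i$-key, and Proposition 1 applies.

In case (B′), work in the given subnetwork. Let $b_i$ be an earliest node that cuts $d_i$ from both sources. Since (A) fails, some path from $s_{\bar i}$ to a destination avoids $b_i$. It must end at $d_{\bar i}$, and we call it $P_{\bar i}$. Thus $b_i\in P_i\setminus P_{\bar i}$ for both $i$.

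The paths $P_1,P_2$ meet, so both sources reach both destinations, and $b_i$ is not a source. Properties (K1) and (K2) follow from the choice of $b_i$.

For (K3), take disjoint paths from $s_i$ and $s_{\bar i}$ to parents $z$ and $z'$ of $b_i$. If $s_{\bar i}\not\leadsto z$, the first path avoids $P_{\bar i}$. So does $P_i[b_i,d_i]$, since otherwise $s_{\bar i}$ would reach $d_i$ without passing through $b_i$. Joining the two would give a disjoint pair. Hence $s_{\bar i}$ reaches both $z$ and $z'$, and Proposition 1 applies again.

## VI. Networks with 3/2 degrees-of-freedom

Throughout this section, $G$ is in case (C). We first show that it is in case III, IV or V.

There is a disjoint pair, because (A) and (B′) fail. Suppose a disjoint pair is not $i$-manageable, and let $(a,b)$ be the bridge given by (M2). As (A′) fails, some $s_i$–$d_i$ path avoids $b$, or some $s_{\bar i}$–$d_{\bar i}$ path avoids $a$. Substitute that path into the pair. The new pair misses an end of the bridge, so it is disjoint and $i$-manageable by (M3) and (M1).

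Do this, where needed, first for $i=1$ and then for $i=2$. We obtain a 1-manageable pair and a 2-manageable pair that share at least one path, as claimed.

By symmetry, it remains to treat cases III and IV. Their converses rest on the next two lemmas.

**Lemma 5.** *Suppose $x$ cuts $d_2$ from $s_1$, and $G-x$ connects both users. Then $G-x$ is in case (A′) with $i=1$.*

*Proof.* In $G-x$, every pair $(Q_1,Q_2)$ is disjoint and has $n_2=0$. Since (B) fails, no such pair is 1-manageable in $G-x$. Fix one pair $(P_1,P_2)$. By (M2), $G-x$ has an $s_2$–$d_1$ bridge $(a,b)$ with $a\in P_2$ and $b\in P_1$.

For every $Q_1$ in $G-x$, the set $Q_1\cup P_2$ contains an $s_2$–$d_1$ path, so $b\in Q_1$. In the same way, $a$ lies on every $Q_2$ in $G-x$. Thus $(a,b)$ satisfies (A′). ∎

If $(u,c)$ is an $s_1$–$d_2$ bridge, then $s_1$ reaches no other parent of $c$. The cut rule and Lemma 1(c) therefore give
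$$(\bar Y_c,W_2)\vdash\bar X_u.\tag{3}$$

**Lemma 6.** *Let $(u,c)$ be an $s_1$–$d_2$ bridge. Suppose that $c$ cuts $d_2$ from both sources and that $G-u$ connects both users. If $U\vdash\bar X_u$ and $(U,W_2)\vdash W_1$, then*
$$2n(R_1+R_2)\le2\lambda+H_J(U)+O(n).$$

*Proof.* Lemmas 5 and 2 give
$$n(R_1+R_2)\le\lambda+H_J(\bar X_u)+O(n).$$
Also $\bar Y_c\vdash W_2$, so (3) gives $H_J(W_2,\bar X_u)\le\lambda+O(n)$. Submodularity of entropy says that
$$H_J(U,W_2,\bar X_u)+H_J(\bar X_u)\le H_J(U,\bar X_u)+H_J(W_2,\bar X_u).$$
By the assumptions on $U$, it follows that
$$n(R_1+R_2)+H_J(\bar X_u)\le H_J(U)+\lambda+O(n).$$
Add this to the first inequality. ∎

### A. Achievability for case III

Let $(P_1,P_2)$ be 1-manageable and 2-manageable, and put $S_0=P_1\cup P_2$. The pair is not manageable, so after exchanging the users if necessary, $n_1(S_0)=1$. This forces, in turn, $n_1(V)\ge2$, $n_2(V)=1$ and $n_2(S_0)=0$.

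So there is exactly one edge $e$ from $P_2$ to $P_1$. There is also an $s_1$–$d_2$ bridge $(u,c)$ with $u\notin S_0$ and $c\in P_2$.

Call an $s_2$–$d_1$ path a *detour* if it first enters $P_1$ by an edge other than $e$ and then stays on $P_1$. Since $n_1(V)\ge2$, we can fix a detour $\Pi$.

**(†)** *If $x\notin S_0$ cuts $d_2$ from $s_1$, then $e$ is an $s_2$–$d_1$ bridge of $G-x$, and every detour contains $x$.*

Indeed, $n_2(V\setminus\{x\})=0$, so $n_1(V\setminus\{x\})=1$.

In particular $u\in\Pi$, and $\Pi[s_2,u]$ avoids $P_1$. Moreover, $\Pi[u,d_1]$ avoids $P_2$. Otherwise we could follow $P_2$ to a common node and obtain a detour that misses $u$.

Let $u_1\in P_1$ and $u_2\in P_2$ be the nodes in the layer of $u$. Silence all of that layer except $u_1,u,u_2$, and let the relays of other layers forward. Use two slots, with all gains algebraically independent. Node $u$ hears both sources and reaches both destinations. Since $(u,c)$ is a bridge, $s_1\not\leadsto u_2$ and $u_1\not\leadsto d_2$.

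*1) The edge $e$ is in a hop after the layer of $u$.* Then $u_2\leadsto d_1$, and $s_2\not\leadsto u_1$ by (†). So each $u_i$ learns everything that $s_i$ sends.

Suppose $u$ transmits $\xi+\eta$, where $\xi$ depends on the symbols of $s_1$ and $\eta$ on those of $s_2$. Node $u_2$ can cancel $\eta$ at $d_1$. Node $u_1$ can cancel $\xi$ there and deliver any symbol of $s_1$ in its place. Destination $d_2$ then receives a nonzero multiple of
$$\xi+(1-\rho)\eta,\qquad \rho=\frac{T(u,d_1)\,T(u_2,d_2)}{T(u,d_2)\,T(u_2,d_1)}.$$
The paths $\Pi[u,d_1]$ and $P_2[u_2,d_2]$ are disjoint. By Lemma 4, the values of $\rho$ in the two slots differ from each other and from 1.

- *The point $(1,\frac12)$.* Source $s_1$ sends one symbol in each slot, and $s_2$ sends one in slot 1. Node $u$ transmits its slot-1 reception in both slots. Then $d_1$ is given both of its symbols, and $d_2$ solves two equations for $\eta$.
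- *The point $(\frac12,1)$.* Source $s_2$ sends one symbol in each slot, and $s_1$ sends one in slot 2. In slot 1, node $u$ transmits its slot-1 reception, which has $\xi=0$. Each destination thus gets one symbol. In slot 2, only $u_2$ transmits from this layer, and it delivers the second symbol to $d_2$.

*2) The edge $e$ is in a hop before the layer of $u$.* Then $s_2\leadsto u_1$, and $u_2\not\leadsto d_1$ by (†). Reverse all edges and exchange the users. The three relays now have the connectivity used in 1), with disjoint paths supplied by $\Pi[s_2,u]$ and $P_1[s_1,u_1]$.

Transposing every matrix in a linear scheme for the reversed network gives a scheme for $G$, because the end-to-end matrix is the identity. So both points are again achievable.

### B. Converse for case III

Let $Q_2$ follow $\Pi$ to $u$ and then $P_2$ from $c$. The pair $(P_1,Q_2)$ is disjoint and still has $n_1(V)\ge2$, so it has $n_2(V)=1$. Hence there is an $s_1$–$d_2$ bridge $(z,w)$ with $z\notin Q_2$ and $w\in Q_2$.

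Some $s_1$–$d_2$ path follows $Q_2$ from $u$ onward, so $w\in\Pi[s_2,u]$ and $z\notin\Pi$. Also $z,w\notin P_2$, because $s_1$ reaches no node of $P_2$ before $c$. We need three cut properties.

**P1. Node $w$ cuts $u$ from both sources.** Consider a path from a source to $u$ that avoids $w$. If it meets $P_1$, it yields an $s_1$–$d_2$ path that avoids $w$. If not, it yields a detour that avoids $w$, contrary to (†).

**P2. Node $z$ cuts $d_1$ from $s_1$.** Otherwise Lemma 5 applies to $G-z$, which contains $P_2$, $Q_2$ and $\Pi$. The resulting edge $(a,b)$ lies on $\Pi$, and $a\in P_2$. So $a$ precedes $u$, and $b\in Q_2$. Then $s_1\leadsto b\leadsto d_2$ in $G-z$, a contradiction.

**P3. Node $c$ cuts $d_2$ from both sources.** Otherwise Lemma 5 applies to $G-c$, which contains $P_1$ and $\Pi$. The resulting edge $(a,b)$ lies on $\Pi$, and $b\in P_1$. So $a\in\Pi[u,d_1]$. Then $s_1\leadsto u\leadsto a\leadsto d_2$ in $G-c$, a contradiction.

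By P1, $\bar Y_w\vdash\bar X_u$. By (3) for the bridge $(z,w)$, followed by P2, we have $(\bar Y_w,W_2)\vdash W_1$. By P3, Lemma 6 applies with $U=\bar Y_w$. It gives
$$D_1+D_2\le\tfrac32.$$

### C. Achievability for case IV

Since III fails, $(Q_1,P_2)$ is not 2-manageable and $(Z_1,P_2)$ is not 1-manageable. Applying (M2) to both pairs, for both values of $i$, gives:

- an $s_1$–$d_2$ bridge $(u,c)$ with $u\in Q_1\setminus Z_1$ and $c\in P_2$;
- an $s_2$–$d_1$ bridge $(a,b)$ with $a\in P_2$ and $b\in Z_1\setminus Q_1$.

It follows that no edge goes from $P_2$ to $Q_1$ or from $Z_1$ to $P_2$. The only edge from $P_2$ to $Z_1$ is $(a,b)$.

In slot 1, send a symbol $x_1$ along $Q_1$. In slot 2, send $x_2$ along $Z_1$ and $y$ along $P_2$. Let $a$ transmit $y$ in slot 1 as well.

The symbols $x_1$ and $y$ arrive without interference. Node $b$ eliminates $y$ between its two receptions. In slot 2 it forwards $x_2$ plus a multiple of $x_1$, which $d_1$ can remove. This achieves $(1,\frac12)$.

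### D. Converse for case IV

**P4. Node $c$ cuts $d_2$ from both sources.** Otherwise some path $Q_2$ avoids $c$. By (M3), it is disjoint from $Z_1$, so it avoids $b$. Then $Q_1\cup Q_2$ misses both $b$ and $c$, and (M3) puts $G$ in case (B).

**P5. Source $s_2$ does not reach $u$.** First note that every $s_1$–$d_1$ path contains $b$ or $u$. Otherwise (M3), applied to that path and $P_2$, would give (B).

Suppose $s_2\leadsto u$. Continuing along $Q_1$ gives an $s_2$–$d_1$ path, so $b\leadsto u$. Let $Q_2$ consist of $P_2[s_2,a]$, a path from $b$ to $u$, and $P_2[c,d_2]$. We show that $G^*=G[Q_1\cup Z_1\cup Q_2]$ satisfies the condition in (B′).

In $G^*$, the only other node in the layer of $b$ lies on $Q_1$, and so is not reachable from $s_2$. The only other node in the layer of $u$ lies on $Z_1$, and so does not reach $d_2$. Every $s_2$–$d_2$ path in $G^*$ therefore contains both $b$ and $u$. Hence $G^*$ has no disjoint pair.

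A node $v$ that put $G^*$ in case (A) would lie on $Q_1$, $Z_1$ and $Q_2$. It would thus lie strictly between $b$ and $u$. But then $Q_1[s_1,v]$ followed by $Z_1[v,d_1]$ would avoid both $b$ and $u$. So (B′) holds, a contradiction.

By P5, $W_1\vdash\bar X_u$. The paths $Z_1$ and $P_2$ avoid $u$, so by P4, Lemma 6 applies with $U=W_1$. Since $H_J(W_1)\le nR_1$, it gives
$$D_1+2D_2\le2.$$

## VII. Obtaining the full degrees-of-freedom region

Inequality (1), Lemma 2 and Sections VI-B and VI-D prove every inequality in Theorem 2. Each holds for the rates up to an additive constant independent of $P$.

The vertices $(1,0)$ and $(0,1)$ are achieved by forwarding along one path. The other nonzero vertices were achieved above:

- $(1,1)$ in case II;
- $(1,\frac12)$ and $(\frac12,1)$ in case III;
- $(1,\frac12)$ in case IV and, by symmetry, $(\frac12,1)$ in case V.

Hence the limit $f(w)$ exists and equals the maximum of $w\cdot D$ over the stated polygon. This proves Theorem 2, and $w=(1,1)$ gives Theorem 1. ∎

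## VIII. Conclusion

Once noise has been removed, the characterization of Shomorony and Avestimehr follows from cancellation at two key nodes, three small two-slot schemes, and one use of submodularity. The argument also gives an explicit sufficient condition on the gains. The outer bounds hold for all nonzero gains, and they are tight whenever each hop has algebraically independent gains.

## Appendix

### A. Proof of Lemma 1

Let $\Delta=1/\min_e|h_e|$. With all operations applied to each of the $n$ time samples, define
$$\bar X_u=\Delta\lfloor X_u/\Delta\rfloor,\qquad \bar Y_v=\sum_{u\in\mathcal I(v)}\lfloor h_{uv}\bar X_u\rfloor,\qquad J_v=Y_v-\bar Y_v.$$
Let $\Omega$ be the private randomness of all nodes, and put $J=(\Omega,(J_v)_v)$.

Property (b) holds because $Y_v=\bar Y_v+J_v$. Property (c) holds because $x\mapsto\lfloor h_{uv}x\rfloor$ is injective on $\Delta\mathbb Z$.

The vectors $\bar Y_v$ and $\bar X_v/\Delta$ have integer entries and average power $O(P)$. An integer variable with second moment $\sigma^2$ has entropy at most $\frac12\log\big(2\pi e(\sigma^2+\frac1{12})\big)$. By concavity, each of these vectors has entropy at most $\lambda+O(n)$.

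The difference $J_v[m]-N_v[m]$ is bounded by a constant. So $h((J_v)_v\mid\Omega)\le O(n)$. This difference is also a function of $W_1,W_2,\Omega$ and the noises before time $m$. Apply the chain rule in time, and condition each term on those earlier noises. This gives
$$h\big((J_v)_v\mid W_1,W_2,\Omega\big)\ge h\big((N_v)_v\big)\ge0.$$
Since $\Omega$ is independent of the messages, $I(W_1,W_2;J)=O(n)$. This completes (a). ∎

### B. Proof of Lemma 3

Fix $\epsilon>0$. We may assume $k_1+k_2\ge1$.

*Step 1: finite alphabets.* Every received signal in the scheme is a linear form in the source symbols. Let $\Gamma$ be the finite set consisting of 1 and all the coefficients of these forms. Let $\Lambda_N\subset\mathbb R$ be the additive group generated by the products of $N$ elements of $\Gamma$, with repetition allowed.

This group is free abelian, of some rank $m_N$ with $1\le m_N\le(N+1)^{|\Gamma|}$. The growth is polynomial, so we can fix $N$ with $m_{N+1}\le(1+\epsilon)m_N$.

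Fix a basis of $\Lambda_N$. Restrict each source symbol to the set $A$ of elements whose coordinates lie in $\{0,\dots,q-1\}$. Then $|A|=q^{m_N}$. Received signals lie in $\Lambda_{N+1}$ and have coordinates $O(q)$ in a fixed basis. So their differences take $O(q^{m_{N+1}})$ values.

*Step 2: the true gains.* Fix a hop and a slot, with chosen gains $g=(g_e)$ and true gains $h=(h_e)$. Both tuples are algebraically independent. So there is a field isomorphism $\sigma:\mathbb Q(g)\to\mathbb Q(h)$ with $\sigma(g_e)=h_e$.

The finitely many values transmitted in this hop and slot span a vector space over $\mathbb Q(g)$. Choose a basis $(f_j)$ of it, and choose reals $(f'_j)$ that are linearly independent over the countable field $\mathbb Q(h)$. The map
$$\phi\Big(\sum_j a_jf_j\Big)=\sum_j\sigma(a_j)f'_j$$
is additive and injective, and it satisfies $\phi(g_ex)=h_e\phi(x)$.

Let each node send $\phi(x)$ in place of $x$. Under the true gains, a node that should receive $y$ receives $\phi(y)$, and it can recover $y$. We now have a zero-error finite code for the noiseless network with gains $h$.

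Let $B$ be the set of all differences between two values that one node can receive in one slot of this code. Since the maps $\phi$ are additive, $|B|=O(q^{m_{N+1}})$. Fix $q$ so large that
$$\log|B|\le(1+2\epsilon)\log|A|.$$

*Step 3: noise.* Let $\delta$ be the least absolute value of a nonzero element of $B$. Choose $\gamma$ uniformly in $[0,1]^L$. For each nonzero $z\in B^L$, conditioning on all but one coordinate of $\gamma$ gives
$$\Pr\big(|\gamma\cdot z|<\tfrac\delta4|B|^{-L}\big)\le\tfrac12|B|^{-L}.$$
By the union bound, some $\gamma$ avoids all these events.

Run $L$ copies of the code together. A node that should send the values $x\in\mathbb R^L$ in a slot sends the single number $L|B|^L\,\gamma\cdot x$. At any receiver, distinct vectors of intended values then give points at distance at least $L\delta/4$.

Each node decodes to the nearest point and applies its noiseless rule, sending 0 if the decoded values are inconsistent. The probability of any error tends to 0 as $L\to\infty$. For causality, each layer works one block of $t$ slots behind the previous layer.

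The peak power is $O(L^4|B|^{2L})$, so we may take $L\sim\frac12\log P/\log|B|$. With independent uniform inputs, user $i$ sees a memoryless channel from block to block. Its input alphabet is $A^{k_iL}$ and its error probability is $o(1)$. By Fano's inequality and random coding, the two users simultaneously achieve the rates
$$(1-o(1))\,\frac{k_iL\log|A|}{t}\ \ge\ \frac{1-o(1)}{1+2\epsilon}\cdot\frac{k_i}{t}\cdot\frac12\log P.$$
Letting $\epsilon\to0$ proves the lemma. ∎
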